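# The error law in regression beyond the $n^{-1/4}$ barrier: sharp thresholds and optimal distribution-free tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Root-$n$ inference on the distribution of regression errors ordinarily requires estimating the regression function at rate $o(n^{-1/4})$. We determine what is possible without this requirement, for smooth error laws and an $s$-Hölder regression function of $d$ variables. The classical root-$n$ expansion for estimators of the error distribution is attainable if and only if $s>d/4$. Distribution-free goodness-of-fit tests at the $n^{-1/2}$ scale exist for every $s>0$ and every $d$. We find their exact minimax power envelope, which is a step function of $s$ with steps at $d/4,d/6,d/8,\dots$. The positive results need no design condition, and they also hold in linear models with $n^{1-\delta}$ parameters.

## 1. The problem and previous results

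We observe $Y_i=\mu_i+\varepsilon_i$, $i\le n$, where the errors are i.i.d. and centred, with distribution function $F$ and density $f$. There are two classical questions.

**Estimation.** Is there an estimator with the expansion familiar from low-dimensional regression,
$$
\sup_t\Big|\tilde F(t)-\frac1n\sum_{i=1}^n\{1(\varepsilon_i\le t)+f(t)\varepsilon_i\}\Big|=o_P(n^{-1/2})\,?\tag{1}
$$

**Testing.** Does a hypothesis such as normality of the errors have an asymptotically distribution-free test that detects $n^{-1/2}$ departures? What is the best possible power?

The strongest previous results I know are the following. I cite from memory and could not search the literature.

* Akritas and Van Keilegom (2001) obtained root-$n$ expansions for one covariate. Müller, Schick and Wefelmeyer (2009) proved (1) for $s>3d/2$ with a quasi-uniform design. Neumeyer and Van Keilegom (2010) treated the multivariate heteroscedastic model, also with smoothness growing with $d$.
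* Khmaladze and Koul (2009) constructed distribution-free tests for the errors in nonparametric regression. They need a first-order expansion of the residual empirical process.
* Cross-fitting removes entropy conditions, but leaves a bias of the order of the mean squared regression error. Even allowing for this device, the plug-in approach stops at $s>d/2$.
* In linear models with $p$ parameters, Portnoy (1986) and Mammen (1996) showed that the classical expansion generally fails for the residual distribution function unless $p^2/n\to0$.
* The threshold $d/4$ is known for the error *variance* and related quadratic functionals (Robins et al. 2008; Wang et al. 2008; Shen et al. 2020).

**The idea taken from the source.** Tan, Tang and Zhu (2026) test the regression *mean*. They force the drift caused by a high-dimensional estimator into a fixed finite-dimensional space, and annihilate that space with Khmaladze's (1981) martingale transform. Only a convergence rate is then needed.

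We apply this idea to the *error law*, which they do not consider. If a residual equals $\varepsilon+\Delta$, with $\Delta$ small and independent of $\varepsilon$, its distribution function is
$$F-E\Delta\,F'+\tfrac12E\Delta^2F''-\cdots.$$
So the drift lies, to any order, in the span of derivatives of $F$. Annihilating enough derivatives gives a valid test. To make the test optimal, we first polarise the residuals so that only the bias of the regression estimator enters the higher-order drift. We then prove that every remaining drift direction is lost to all tests.

**Other borrowed ideas.** Products of independent estimates are used for bias removal by Evans and Jones (2008), Newey and Robins (2018), and Koltchinskii and Li. Polar forms are the "blossoms" of Ramshaw (1989). Higher-order orthogonality for finite-dimensional targets appears in Waterman and Lindsay (1996) and Mackey, Syrgkanis and Zadik (2018). Our priors are related to the moment-matching priors of Wang et al. (2008).

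## 2. New results

Write $F=F_0(\cdot/\sigma)$ with $\sigma\in[1/2,2]$ unknown. This interval serves only to express uniformity. We use two conditions.

* **(S)** $F_0$ has mean 0, variance 1 and a Schwartz density $f_0$.
* **(S+)** In addition, $f_0$ is positive and real analytic, and each $f_0^{(k)}/f_0$ grows at most polynomially.

Standardised normal laws, logistic laws and finite normal mixtures satisfy (S+). We consider two models.

* **(H)** $\mu_i=m(x_i)$, with arbitrary known $x_i\in[0,1]^d$ and $m$ in the Hölder ball $C^s(L)$. Put
$$K=\max\{1,\lfloor d/(2s)\rfloor\}.$$
* **(Lin)** $\mu=Z\beta$, with an arbitrary known $n\times p$ matrix $Z$ and $p\le n^{1-\delta}$, where $0<\delta<1$. Put $K=1$.

The procedures use $(s,d)$ or $\delta$, but not $L$ or $\sigma$. All positive results hold along arbitrary sequences of designs, means and scales. They therefore hold uniformly, and also for any random design independent of the errors. The lower bounds concern (H) with i.i.d. design points having a bounded density, which we call **(H-iid)**.

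**Theorem 1 (estimation).** Let $F_0$ be unknown and satisfy (S).

(a) In (Lin), and in (H) with $s>d/4$, there is an estimator satisfying (1).

(b) In (H-iid) with $s\le d/4$, no estimator satisfies (1) uniformly over $\sigma$ and over every ball $C^s(L)$, even for normal errors.

Part (b) is essentially the known obstruction for the variance. Part (a) shows that the whole distribution function has the same threshold.

For testing, $F_0$ is given and the null hypothesis is $F=F_0(\cdot/\sigma)$ for some $\sigma$. A *path with score $h$* is a sequence of densities $f_n$ such that
$$\sqrt n(\sqrt{f_n}-\sqrt{f_0})\to \tfrac12h\sqrt{f_0}\quad\text{in }L^2(dt).$$
These alternatives need not be smooth. In $L^2(F_0)$, with norm $\|\cdot\|$, let
$$
\mathcal N=\operatorname{span}\Big\{1,\ \frac{tf_0'(t)}{f_0(t)},\ \frac{f_0'}{f_0},\ \frac{f_0''}{f_0},\dots,\frac{f_0^{(K)}}{f_0}\Big\},
$$
and let $h^\perp$ be the projection of $h$ on $\mathcal N^\perp$.

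**Theorem 2 (testing at every smoothness).** Assume (S+). In (Lin), and in (H) for every $s>0$ and $d\ge1$, there is a process $w_n$ computed from the data with the following limits in $\ell^\infty(-\infty,t_0]$, for every $t_0\in\mathbb R$. Here $B$ is standard Brownian motion.

(a) Under the null, $w_n\Rightarrow B\circ F_0$.

(b) If the density of $\varepsilon_i/\sigma$ follows a path with score $h$, then
$$w_n\Rightarrow B\circ F_0+\int_{-\infty}^{\,\cdot}Vh\,dF_0,$$
where $V$ is a linear operator with $\|Vh\|=\|h^\perp\|$.

For example, $F_0(t_0)^{-1/2}\sup_{t\le t_0}|w_n(t)|$ has null limit $\sup_{[0,1]}|B|$.

**Theorem 3 (exact power envelope).** Assume (S+) and (H-iid). Let $f_n$ be a path with score $h$, let $z_\alpha=\Phi^{-1}(1-\alpha)$, and put
$$\beta^*(h)=1-\Phi(z_\alpha-\|h^\perp\|).$$

(a) Suppose tests $\Psi_n$ have asymptotic level $\alpha$, uniformly over $\sigma$ and $m\in C^s(L)$, for every $L$. Then
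$$
\inf_{L>0}\ \limsup_{n\to\infty}\ \inf_{m\in C^s(L)}E_{m,f_n}\Psi_n\le\beta^*(h).
$$
If $d/(2s)\notin\{2,3,\dots\}$, any single $L>0$ may be used in both the hypothesis and the conclusion.

(b) For every $\eta>0$, a test based on $w_n$ has asymptotic level $\alpha$ and limiting power at least $\beta^*(h)-\eta$, uniformly on every ball.

**Example: normality.** Here $\mathcal N$ consists of the polynomials of degree at most $\max(K,2)$. For $k\ge3$, an $n^{-1/2}$ departure along the $k$-th Hermite polynomial is uniformly detectable if and only if $s>d/(2k)$. With a Lipschitz regression function, skewness is detectable at this scale exactly when $d\le5$, and kurtosis exactly when $d\le7$.

## 3. Construction

In (H), fix $a$ with $\frac1{2(K+1)}<a<\min(s/d,1/2)$. This is possible because $K+1>d/(2s)$. In (Lin), take $a=1/3$. With $\rho=n^{-a}$,
$$
\rho^{K+1}=o(n^{-1/2}),\qquad\text{and}\qquad \rho^2\ge n^{-1/2}\ \text{ if }K\ge2. \tag{2}
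$$

### 3.1 Independent predictors for an arbitrary design

We use two published facts.

* *Reweighting* (Cohen et al. 2015). For a matrix $Z$ with $p$ columns and any $x>0$, there is a diagonal matrix $\Lambda$ with entries in $[0,1]$, at most $p/x$ of them different from 1, such that every leverage of $\Lambda Z$ is at most $x$.
* *Matrix Chernoff bound* (Tropp 2012). Suppose independent positive semidefinite $p\times p$ matrices have norms at most $x$ and expectations summing to $\pi I$. Then their sum has least eigenvalue at most $\pi/2$ with probability at most $pe^{-\pi/(8x)}$.

**Lemma 4.** Fix $J$ and $\delta\in(0,1)$. Let $Z$ have $n'\le n$ rows and $O(n^{1-\delta})$ columns. For large $n$ there are disjoint row sets $S_1,\dots,S_J,T$ with $n'-|T|=o(n)$, and matrices $A_j\in\mathbb R^{T\times S_j}$, such that
$$
A_jZ_{S_j}=Z_T,\qquad \|A_j\|_{\rm op}^2\le2\log n,\qquad \max_i\sum_k(A_j)_{ik}^2\le2n^{-\delta/2}\log n .
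$$
If $Z$ is block diagonal, $A_j$ links only rows in the same block.

*Proof.* Reweight with $x=n^{-\delta/2}$, which changes $o(n)$ rows. Let the columns of $U$ be an orthonormal basis of the column space of $\Lambda Z$, chosen block diagonal if $Z$ is. The rows of $U$ have squared norm at most $x$.

Assign rows independently, placing a row in each $S_j$ with probability $\pi=1/\log n$ and otherwise leaving it unassigned. By the Chernoff bound and Markov's inequality, for large $n$ some outcome satisfies
$$G_j:=U_{S_j}^\top U_{S_j}\succeq(\pi/2)I\ \text{ for all }j,\qquad \sum_j|S_j|\le2J\pi n.$$
Fix such an outcome. Let $T$ be the set of unassigned rows of weight 1, and put
$$A_j=U_TG_j^{-1}U_{S_j}^\top\Lambda_{S_j}.$$
(If $\Lambda Z=0$, put $A_j=0$.) Writing $\Lambda Z=UC$ gives $A_jZ_{S_j}=U_TC=Z_T$. Both norm bounds follow from $\|G_j^{-1}U_{S_j}^\top\|_{\rm op}^2\le2/\pi$. All factors respect the blocks. ∎

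In (Lin), apply the lemma to $Z$.

In (H), choose $\delta>0$ so small that $(1-2\delta)s/d-\delta/2\ge a$. Divide $[0,1]^d$ into $M^d$ equal cubes, where $M=\lfloor n^{(1-2\delta)/d}\rfloor$. Within each cube, group the design points into blocks of size $N=\lceil n^\delta\rceil$. Discard the leftover points, of which there are $O(n^{1-\delta})$ in total. Let $Z$ be the block-diagonal design of polynomials of degree less than $s$ on each block. It has $O(n^{1-\delta})$ columns, and Taylor's theorem gives $\mu=Z\beta+\mu^\circ$ on the retained rows, with $\|\mu^\circ\|_\infty=O(M^{-s})$. Apply the lemma to this $Z$.

In both models $\nu:=|T|\sim n$. Each $i\in T$ has $J$ residuals
$$
R_{ij}=Y_i-(A_jY_{S_j})_i=\varepsilon_i+\Delta_{ij},\qquad \Delta_{ij}=b_{ij}+\xi_{ij},\qquad \xi_{ij}=-(A_j\varepsilon_{S_j})_i .
$$
The bias $b_{ij}$ is zero in (Lin). In (H) it equals $\mu^\circ_i-(A_j\mu^\circ_{S_j})_i$. Each row of $A_j$ has at most $N$ nonzero entries and eventually has norm at most 1, so
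$$\max_{i,j}|b_{ij}|=O(\sqrt N M^{-s})=O(\rho).$$

The Marcinkiewicz–Zygmund inequality gives $E|\xi_{ij}|^r\le C_r(n^{-\delta/2}\log n)^{r/2}$. Taking $r>20/\delta$ and a union bound gives $\max|\xi_{ij}|=O_P(n^{-\delta/5})$. Put $\gamma=\frac12\min(a,\delta/5)$ and $g=n^{-\gamma}$. Then
$$
D:=\max_{i,j}(|b_{ij}|+|\xi_{ij}|)=O_P(g^2).\tag{3}
$$
The array $\Delta$ is independent of $(\varepsilon_i)_{i\in T}$.

Since $\gamma$ does not depend on $J$, we may now fix $J\ge\max(1/\gamma,K)$. For testing we also require $J\ge r_0$, where $r_0$ is defined in Section 5.1 and depends only on $F_0$ and $K$.

### 3.2 Polarised residuals

For $z\in\mathbb R^J$, let $e_k(z)$ be the average of $\prod_{j\in S}z_j$ over all $k$-subsets $S$, with $e_0=1$. Write $\bar z=e_1(z)$. Expanding the products gives
$$
e_k(c\mathbf 1+z)=\sum_{l=0}^k\binom kl c^{k-l}e_l(z).\tag{4}
$$
For a smooth function $\varphi$, define
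$$
\mathcal B\varphi(z)=\sum_{k=0}^J\frac{\varphi^{(k)}(\bar z)}{k!}\,e_k(z-\bar z\mathbf 1).
$$

**Lemma 5.** For $c\in\mathbb R$ and $z\in\mathbb R^J$,
$$
\Big|\mathcal B\varphi(c\mathbf 1+z)-\sum_{l=0}^J\frac{\varphi^{(l)}(c)}{l!}e_l(z)\Big|\le3\|\varphi^{(J+1)}\|_\infty\|z\|_\infty^{J+1}.
$$

*Proof.* Let $P$ be the degree-$J$ Taylor polynomial of $\varphi$ at $c+\bar z$. Apply (4) to $e_k(z-\bar z\mathbf 1)$ and collect the coefficient of $e_l(z)$. This gives
$$\mathcal B\varphi(c\mathbf 1+z)=\sum_{l=0}^JP^{(l)}(c)e_l(z)/l!.$$
Now use $|P^{(l)}(c)-\varphi^{(l)}(c)|\le\|\varphi^{(J+1)}\|_\infty|\bar z|^{J+1-l}$ and $|e_l(z)|\le\|z\|_\infty^l$. ∎

Choose $\omega\in C_c^\infty(-1,1)$ with $\int\omega=1$ and vanishing moments of orders $1,\dots,J$. Define
$$
\varphi_t(x)=\int1(x\le t-gu)\,\omega(u)\,du,\qquad
\hat F(t)=\frac1\nu\sum_{i\in T}\mathcal B\varphi_t(R_i),
$$
where $R_i=(R_{i1},\dots,R_{iJ})$.

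## 4. The main expansion

Let $F_T$ be the empirical distribution function of $(\varepsilon_i)_{i\in T}$, and write
$$|W|_q=\sup_t(1+|t|)^q|W(t)|.$$

**Proposition 6.** Under (S), there are random variables $\lambda_l=O_P(\rho^l)$ such that, for every $q\ge0$,
$$
\Big|\hat F-F_T-\sum_{l=1}^K\lambda_lF^{(l)}\Big|_q=o_P(n^{-1/2}).
$$

*Proof.* Put $\theta_l=\nu^{-1}\sum_{i\in T}e_l(\Delta_i)$ and
$$\mathcal R=\hat F-F_T-\sum_{l=1}^J\frac{(-1)^l}{l!}\theta_lF^{(l)}.$$

*Step 1: $|\mathcal R|_0=O_P(n^{-1/2-\gamma/3})$.* We have $\|\varphi_t^{(J+1)}\|_\infty=O(g^{-J-1})$ and $g^{J+1}\le1/n$. Lemma 5 and (3) therefore give, uniformly in $t$,
$$
\hat F(t)=\sum_{l=0}^J\frac1{l!\,\nu}\sum_{i\in T}e_l(\Delta_i)\varphi_t^{(l)}(\varepsilon_i)+O_P(n^{-1}).\tag{5}
$$
Moreover,
$$
\varphi_t^{(l)}(x)=(-g)^{-l}\int1(x\le t-gu)\,\omega^{(l)}(u)\,du.\tag{6}
$$
Integration by parts and the vanishing moments of $\omega$ give, uniformly in $t$,
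$$E\varphi_t^{(l)}(\varepsilon)=(-1)^lF^{(l)}(t)+O(g^{J+1}).$$

For fixed weights $c_i$, symmetrisation and Doob's inequality give
$$E\sup_t\Big|\sum_ic_i\{1(\varepsilon_i\le t)-F(t)\}\Big|\le4\Big(\sum_ic_i^2\Big)^{1/2}.$$
Apply this conditionally on $\Delta$ with $c_i=e_l(\Delta_i)$, and use (6). For $l\ge1$, the $l$-th term of (5) differs from $(-1)^l\theta_lF^{(l)}/l!$ by
$$O_P\big(n^{-1/2}(D/g)^l+n^{-1}\big)=O_P(n^{-1/2}g).$$

For $l=0$, use the standard oscillation bound
$$
\sup_{|t-t'|\le g}|(F_T-F)(t)-(F_T-F)(t')|=O_P\big(\sqrt{g\log n/n}\big).\tag{7}
$$
It follows from Bernstein's inequality on the grid $F^{-1}(j/n)$ and monotonicity. By (7), the term $l=0$ equals $F_T+O_P(\sqrt{g\log n/n})$. This completes Step 1.

*Step 2: $|\mathcal R|_q=o_P(n^{-1/2})$.* Choose $\zeta>0$ with $\zeta q<\gamma/3$. Step 1 handles $|t|\le n^\zeta$. Since all moments are finite, $\max_i|\varepsilon_i|+D+g<n^\zeta$ with probability tending to one. On that event $\hat F(t)=F_T(t)\in\{0,1\}$ for $|t|>n^\zeta$. The remaining terms of $\mathcal R$ are negligible there because $f$ is Schwartz.

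*Step 3: the coefficients.* Each $\theta_l$ is a fixed linear combination of terms
$$
\frac1\nu\sum_{i\in T}\prod_{j\in P}b_{ij}\prod_{j\in Q}\xi_{ij},\qquad P\cap Q=\emptyset,\quad|P|+|Q|=l.
$$
If $Q$ is empty, the term is $O(\rho^l)$. Otherwise pick $j\in Q$ and write the term as $-\nu^{-1}c^\top A_j\varepsilon_{S_j}$, where $c_i$ is the product of the other $l-1$ factors. No index is repeated, so $c$ is independent of $\varepsilon_{S_j}$. The conditional second moment of the term is thus at most
$$\sigma^2\nu^{-2}\|A_j\|_{\rm op}^2\|c\|_2^2=O_P\big(n^{-1}g^{4(l-1)}\log n\big).$$
Since $a<1/2$, we obtain
$$
\theta_1=O_P(\rho),\qquad\theta_l=O(\rho^l)+o_P(n^{-1/2})\quad(2\le l\le J).\tag{8}
$$
By (2), the terms with $l>K$ are negligible. Take $\lambda_1=-\theta_1$. For $2\le l\le K$, take $\lambda_l$ to be $(-1)^l/l!$ times the $O(\rho^l)$ part of $\theta_l$. ∎

**Proof of Theorem 1(a).** Here $K=1$, so $\rho^2=o(n^{-1/2})$. Put
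$$\hat c=\nu^{-1}\sum_{i\in T}\bar R_i=\bar\varepsilon_T+\theta_1=O_P(\rho),\qquad \tilde F(t)=\hat F(t+\hat c).$$
Since $\rho=o(g)$, Proposition 6, (7) and Taylor's theorem give, uniformly in $t$,
$$
\tilde F(t)=F_T(t+\hat c)-\theta_1f(t+\hat c)+o_P(n^{-1/2})=F_T(t)+f(t)\bar\varepsilon_T+o_P(n^{-1/2}).
$$
The set $T$ is deterministic and omits $o(n)$ indices. Replacing it by the full sample therefore changes $F_T$ and $\bar\varepsilon_T$ by $o_P(n^{-1/2})$. ∎

## 5. Proof of Theorem 2

### 5.1 Estimating the scale

Let $\kappa_r$ denote the $r$-th cumulant. If $F_0$ is normal, put $r_0=2$. Otherwise choose $r_0>K$ with $\kappa_{r_0}(F_0)\ne0$. Such an order exists by Marcinkiewicz's theorem: a nondegenerate law with all moments and only finitely many nonzero cumulants is normal.

Put $\hat M_r=\nu^{-1}\sum_{i\in T}e_r(R_i)$. Obtain $\hat\kappa_r$ from these by the usual moment–cumulant polynomials, and set
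$$\hat\sigma=|\hat\kappa_{r_0}/\kappa_{r_0}(F_0)|^{1/r_0},$$
with $\hat\sigma=1$ if this is zero. By (4) and Chebyshev's inequality conditional on $\Delta$,
$$
\hat M_r=\sum_{l=0}^r\binom rlE(\varepsilon^{r-l})\,\theta_l+O_P(n^{-1/2}).
$$
Binomial convolution multiplies exponential generating functions, so their formal logarithms add. Hence
$$\hat\kappa_r=\sigma^r\kappa_r(F_0)+P_r(\theta)+O_P(n^{-1/2}),$$
where $P_r$ is a linear combination of monomials $\theta_{l_1}\cdots\theta_{l_k}$ with $l_1+\dots+l_k=r$. By (8), $P_r(\theta)=O_P(\rho^r+n^{-1/2})$. By (2) there are two cases:

1. If $F_0$ is not normal, or if $K=1$, then $\hat\sigma-\sigma=O_P(n^{-1/2})$.
2. If $F_0$ is normal and $K\ge2$, then $\hat\sigma-\sigma=O_P(\rho^2)$.

### 5.2 The drift lies in a fixed finite-dimensional space

Put
$$W_n(t)=\sqrt n\{\hat F(\hat\sigma t)-F_0(t)\},\qquad \mathcal D=\operatorname{span}\{F_0',\dots,F_0^{(K)},\,tf_0(t)\}.$$
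Let $\mathbb G_n(t)=\sqrt\nu\{F_T(\sigma t)-F_0(t)\}$. We claim that under the null there are random $D_n\in\mathcal D$ with
$$
|W_n-\mathbb G_n-D_n|_q=o_P(1)\quad\text{for every }q.\tag{9}
$$

Write $\tau=\hat\sigma/\sigma$. Proposition 6 gives, in every norm $|\cdot|_q$,
$$W_n=\sqrt{n/\nu}\;\mathbb G_n(\tau\,\cdot)+\sqrt n\,E_n+o_P(1),$$
where
$$
E_n(t)=F_0(\tau t)-F_0(t)+\sum_{l=1}^K\lambda_l\sigma^{-l}F_0^{(l)}(\tau t).
$$
By the Chibisov–O'Reilly theorem, $\mathbb G_n/\{F_0(1-F_0)\}^{1/4}$ converges weakly in the supremum norm. Thus $\mathbb G_n$ converges to an $F_0$-Brownian bridge in every $|\cdot|_q$. Asymptotic equicontinuity and the inequality $|W|_q^2\le|W|_0|W|_{2q}$ then give
$$|\sqrt{n/\nu}\;\mathbb G_n(\tau\cdot)-\mathbb G_n|_q=o_P(1).$$

It remains to show that $E_n$ is within $o_P(n^{-1/2})$ of $\mathcal D$. In case 1, Taylor expansion in $\tau$ gives
$$
E_n(t)=(\tau-1)tf_0(t)+\sum_{l=1}^K\lambda_l\sigma^{-l}F_0^{(l)}(t)+O_P(n^{-1}+\rho n^{-1/2})
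$$
in every $|\cdot|_q$, as required.

In case 2, let $\Phi_v$ be the $N(0,v)$ distribution function, and put $u=\tau^{-2}-1=O_P(\rho^2)$. Then $\Phi^{(l)}(\tau t)=\tau^{-l}\Phi_{1+u}^{(l)}(t)$. The heat equation $\partial_v\Phi_v=\Phi_v''/2$ gives
$$
\Phi_{1+u}^{(l)}=\sum_{j=0}^K\frac{(u/2)^j}{j!}\Phi^{(l+2j)}+O_P(|u|^{K+1})
$$
in every $|\cdot|_q$. Up to a negligible error, $E_n$ is therefore a finite combination of the $\Phi^{(k)}$, $k\ge1$, with coefficients $O_P(\rho^k)$. The terms with $k>K$ are negligible by (2). This proves (9).

### 5.3 Annihilating the drift

Let the vector $\ell(t)$ list a basis of $\mathcal N$, and put $\Gamma(u)=\int_u^\infty\ell\ell^\top dF_0$. By analyticity, $\Gamma(u)$ is positive definite for every $u$. Khmaladze's transform is
$$
\mathcal TW(t)=W(t)-\int_{-\infty}^t\ell(u)^\top\Gamma(u)^{-1}\Big(\int_u^\infty\ell\,dW\Big)dF_0(u),
$$
where $\int_u^\infty\ell\,dW$ means $-\ell(u)W(u)-\int_u^\infty\ell'(v)W(v)\,dv$. Define
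$$w_n=\mathcal TW_n.$$

Both $\ell$ and $\ell'$ grow at most polynomially, and $\Gamma(u)\succeq\Gamma(t_0)$ for $u\le t_0$. Hence, for large $q$,
$$\sup_{t\le t_0}|\mathcal TW(t)|\le C|W|_q.$$
If $W\in\mathcal D$, then $dW=\ell^\top c\,dF_0$ for some vector $c$. The inner integral is then $\Gamma(u)c$, so $\mathcal TW=0$. Therefore (9) gives
$$
\sup_{t\le t_0}|w_n(t)-\mathcal T\mathbb G_n(t)|=o_P(1),\tag{10}
$$
even though $D_n$ may diverge.

We have $\mathcal T\mathbb G_n(t)=\int\psi_t\,d\mathbb G_n$, where
$$
\psi_t(x)=1(x\le t)-\int_{-\infty}^{t\wedge x}\ell(u)^\top\Gamma(u)^{-1}dF_0(u)\,\ell(x).
$$
Khmaladze's (1981) identities state that $\psi_t\perp\mathcal N$ and $\langle\psi_t,\psi_{t'}\rangle=F_0(t\wedge t')$. Since $1\in\mathcal N$, each $\psi_t$ is centred. The continuous mapping theorem now proves part (a).

Paths are contiguous to the null, so (10) persists along them. Le Cam's third lemma adds the drift
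$$
\langle\psi_t,h\rangle=\int_{-\infty}^tVh\,dF_0,\qquad Vh=h-\ell^\top c_h,\qquad c_h(u)=\Gamma(u)^{-1}\int_u^\infty\ell h\,dF_0 .
$$
By Khmaladze's identities, the map $1_{(-\infty,t]}\mapsto\psi_t$ extends to an isometry of $L^2(F_0)$ into $\mathcal N^\perp$. Its adjoint is $V$.

Differentiation gives $c_h'=-\Gamma^{-1}\ell\,(Vh)f_0$ almost everywhere. Thus $Vh=0$ forces $c_h$ to be constant, and so $h\in\mathcal N$. The isometry is therefore onto $\mathcal N^\perp$, which gives $\|Vh\|=\|h^\perp\|$. ∎

**Proof of Theorem 3(b).** Choose a step function $u=\sum_kc_k1_{(-\infty,t_k]}$ with $\|u\|=1$ and $\langle u,Vh\rangle$ as close as desired to $\|h^\perp\|$. The statistic $\sum_kc_kw_n(t_k)$ tends to $N(0,1)$ under the null and to $N(\langle u,Vh\rangle,1)$ along the path. Reject when it exceeds $z_\alpha$. ∎

## 6. The annihilated directions are undetectable

Assume (S+) and (H-iid). Let $P_{m,f}$ be the law of the data with regression function $m$ and error density $f$. Write $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Recall that $H^2$ is subadditive over products, does not increase under a common Markov kernel, and satisfies $\mathrm{TV}\le H$.

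Fix real numbers $c_0,\dots,c_K$. Let $f_n^*$ be the density of $c_0/\sqrt n+(1+c_1/\sqrt n)\varepsilon$, where $\varepsilon\sim F_0$. Location–scale families with smooth positive density and finite information are differentiable in quadratic mean. So $f_n^*$ is a path with score
$$v_0=-c_0f_0'/f_0-c_1(1+tf_0'/f_0).$$
Put $v_1=\sum_{k=2}^Kc_kf_0^{(k)}/f_0$. Every centred element of $\mathcal N$ has the form $v_0+v_1$.

**Proposition 7.** Let $p_n$ be any path with score $v_0+v_1$, and let $\eta>0$. There are $L$ and priors $\Pi_{0n},\Pi_{1n}$ on $C^s(L)$ such that
$$
\limsup_n\ \mathrm{TV}\Big(\int P_{m,p_n}\,d\Pi_{0n},\ \int P_{m,f_n^*}\,d\Pi_{1n}\Big)\le\eta .
$$
If $d/(2s)\notin\{2,3,\dots\}$, any $L>0$ works.

*Proof.* If $K=1$, the two paths have the same score. Then $nH^2(p_n,f_n^*)\to0$, and $m=0$ suffices. Suppose from now on that $K\ge2$, so that $s/d\le1/(2K)$.

*Step 1: the priors.* Let $r=An^{-1/(2K)}$, and let $u_r$ be the uniform density on $[-r,r]$. Fix a probability density $\chi\in C_c^\infty(-1,1)$ and put $\chi_r=r^{-1}\chi(\cdot/r)$, so that $\chi_r\le Cu_r$. Define
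$$
\tilde u_r=u_r+n^{-1/2}\sum_{k=2}^Kc_k\chi_r^{(k)}.
$$
The perturbation is supported in $[-r,r]$, integrates to zero, and is eventually bounded by $CA^{-K}/r$. Fix $A$ large enough that $\tilde u_r$ is a probability density.

Fix $\lambda\in(0,1)$. Divide $[0,1]^d$ into $M^d$ equal cells, now with $M=\lceil(n/\lambda)^{1/d}\rceil$. Choose $\Omega\in C_c^\infty((0,1)^d)$ with $0\le\Omega\le1$ and $\Omega=1$ outside a subset of the unit cube of volume at most $\lambda$. Let $\Omega_Q$ be its rescaling to the cell $Q$, and put
$$m=\sum_Q\xi_Q\Omega_Q.$$
The $\xi_Q$ are i.i.d., with density $u_r$ under $\Pi_{0n}$ and $\tilde u_r$ under $\Pi_{1n}$. The supports are disjoint, so
$$\|m\|_{C^s}\le C_\Omega\, rM^s=O(n^{s/d-1/(2K)}).$$
This is bounded, and it tends to zero unless $d/(2s)=K$.

Given the design, different cells are independent under both mixtures. We bound their Hellinger distances separately. The constants $C$ below do not depend on $\lambda$.

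*Step 2: a cell with $N$ points contributes at most $CN^{2K}/n$.* Replacing $p_n$ by $f_n^*$ while keeping $u_r$ costs at most $NH^2(p_n,f_n^*)\le CN/n$.

Next let $P_\xi(y)=\prod_{i=1}^Nf_n^*(y_i-\xi\Omega_Q(x_i))$, and let $P$ and $\tilde P$ be its mixtures under $u_r$ and $\tilde u_r$. Integration by parts gives
$$
\tilde P-P=n^{-1/2}\sum_{k=2}^K(-1)^kc_k\int(\partial_\xi^kP_\xi)\,\chi_r(\xi)\,d\xi .
$$
Also $P\ge C^{-1}\int P_\xi\chi_r\,d\xi$. By Cauchy–Schwarz,
$$
H^2(P,\tilde P)\le\int\frac{(\tilde P-P)^2}{P}\le\frac Cn\sum_{k=2}^K\sup_\xi\int\frac{(\partial_\xi^kP_\xi)^2}{P_\xi}\,dy\le\frac{CN^{2K}}n .
$$
For the last inequality, $\partial_\xi^kP_\xi/P_\xi$ is a sum of $N^k$ terms with coefficients in $[-1,1]$. Each term is a product of at most $k$ factors $f_n^{*(j)}/f_n^*$, evaluated at independent coordinates, so it has bounded $L^2(P_\xi)$ norm. The triangle inequality for $H$ completes this step.

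*Step 3: a cell with exactly one point, at which $\Omega_Q=1$, contributes $o(1/n)$.* The two densities are $p_n*u_r$ and $f_n^**\tilde u_r$. We use Riesz's lemma: if $z_n\to z$ locally in measure and $\limsup\|z_n\|_{L^2}\le\|z\|_{L^2}$, then $z_n\to z$ in $L^2$.

For any path $q_n$ with score $v$,
$$
\sqrt n\big(\sqrt{q_n*u_r}-\sqrt{f_0*u_r}\big)=\frac{\sqrt n(q_n-f_0)*u_r}{\sqrt{q_n*u_r}+\sqrt{f_0*u_r}}\longrightarrow\tfrac12v\sqrt{f_0}\quad\text{in }L^2.
$$
Indeed, the numerator tends to $vf_0$ in $L^1$, and both densities in the denominator tend to $f_0$ in $L^1$. The required norm bound holds because convolution contracts $H$. Applying this to $p_n$ and $f_n^*$ and subtracting,
$$
\sqrt n\big(\sqrt{p_n*u_r}-\sqrt{f_n^**u_r}\big)\to\tfrac12v_1\sqrt{f_0}\quad\text{in }L^2.\tag{11}
$$

On the other hand, with $d_n=\sum_{k=2}^Kc_kf_n^{*(k)}$,
$$
\sqrt n\big(\sqrt{f_n^**\tilde u_r}-\sqrt{f_n^**u_r}\big)
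=\frac{d_n*\chi_r}{\sqrt{f_n^**\chi_r}}\cdot\frac{\sqrt{f_n^**\chi_r}}{\sqrt{f_n^**\tilde u_r}+\sqrt{f_n^**u_r}}.\tag{12}
$$
The first factor tends locally in measure to $v_1\sqrt{f_0}$. By Cauchy–Schwarz, its squared norm is at most $\int d_n^2/f_n^*$, which tends to $\|v_1\|^2$. So it converges in $L^2$. The second factor is bounded and tends locally in measure to $1/2$.

Thus (11) and (12) have the same $L^2$ limit. Subtracting gives $nH^2(p_n*u_r,f_n^**\tilde u_r)\to0$.

*Step 4: summation.* There are at most $n$ cells of the kind in Step 3, so together they contribute $o(1)$. The expected number of other one-point cells is at most $C\lambda n$.

The count $N_Q$ in cell $Q$ is binomial with mean $\lambda_Q\le C\lambda$, and $\sum_Q\lambda_Q=n$. Therefore
$$
\sum_QE\big[N_Q^{2K}1(N_Q\ge2)\big]\le\sum_Q\sum_{k\ge2}\frac{k^{2K}\lambda_Q^k}{k!}\le C\sum_Q\lambda_Q^2\le C\lambda n .
$$
The design has the same law under both mixtures. Averaging over it and using Step 2, the total squared Hellinger distance is at most $C\lambda+o(1)$. Choose $\lambda$ with $C\lambda\le\eta^2$. ∎

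**Proof of Theorem 3(a).** The function $v=h-h^\perp$ is centred and lies in $\mathcal N$. Take a path with score $v$, for example $p_n\propto f_0(1+v/(2\sqrt n))^2$. Apply Proposition 7 with $\eta<1-\alpha$.

Each $P_{m,f_n^*}$ is a null law, with regression function $m+c_0/\sqrt n$. Hence
$$\int E_{m,p_n}\Psi_n\,d\Pi_{0n}\le\alpha+\eta+o(1).$$
For the statement with a single $L$, use priors on $C^s(L/2)$.

Let $\beta_n(x)$ be the largest power of a level-$x$ test of $p_n^{\otimes n}$ against $f_n^{\otimes n}$. This function is concave and nondecreasing. Local asymptotic normality and the Neyman–Pearson lemma give
$$\beta_n(x)\to1-\Phi(z_x-\|h-v\|),\qquad 0<x<1.$$
For fixed $m$, $\Psi_n$ is a randomised test based on the errors, so $E_{m,f_n}\Psi_n\le\beta_n(E_{m,p_n}\Psi_n)$. By Jensen's inequality,
$$
\limsup_n\int E_{m,f_n}\Psi_n\,d\Pi_{0n}\le1-\Phi(z_{\alpha+\eta}-\|h^\perp\|).
$$
The infimum over $m$ is at most this average. Let $\eta\downarrow0$. ∎

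**Proof of Theorem 1(b).** Here $K\ge2$. Suppose (1) holds uniformly for normal errors. Then $\sqrt n|\tilde F-F|_0$ has a limit law that does not depend on $L$ or $\sigma$. Choose $x$ such that this law gives mass less than $1/10$ to $[x,\infty)$.

Choose $c$ so large that $\sqrt n|\Phi_{1+2c/\sqrt n}-\Phi|_0>2x$ for large $n$. Selecting whichever of these two laws is closer to $\tilde F$ gives a test whose two error probabilities sum to at most $1/5+o(1)$, on every ball.

But $N(0,1+2c/\sqrt n)$ is a path with score $cf_0''/f_0$. Proposition 7, with $v_0=0$ and $\eta=1/2$, forces that sum to be at least $1/2-o(1)$ on some ball. This is a contradiction. ∎

## 7. Complements and scope

**Fixed alternatives.** Modify any of our tests to reject also when $|W_n|_0>\sqrt n/\log n$. Under the null $|W_n|_0=O_P(\sqrt n\rho)$, so the limiting level and local power are unchanged.

Now let $F$ be any continuous centred law with all moments that lies outside the null family. Bound (3) still holds, so Lemma 5 and the Glivenko–Cantelli theorem give $|\hat F-F|_0\to0$ in probability. Since $\inf_{c>0}|F(c\,\cdot)-F_0|_0>0$, the modified test is consistent.

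**Arbitrary regression estimators.** Suppose a predictor trained on $o(n)$ observations has maximal error $O_P(n^{-a})$ on the remaining design points, for some $a\in(0,1/2)$. Use it for all $J$ residuals, with $\gamma=a/2$ and $K=\lfloor1/(2a)\rfloor$.

Then (2) holds, and Steps 1 and 2 of Proposition 6 apply with $D=\max|\Delta_{ij}|$. Step 3 is replaced by the bound $|\theta_l|\le D^l$. Section 5 is unchanged, so Theorem 2 holds with this $K$.

In particular, consider a sparse linear model with sparsity $s_0$, under the Lasso rate and sub-Gaussian design assumed by Tan, Tang and Zhu. Training on $n/\log n$ observations allows any $a<\delta/2$ whenever $s_0\log p\le n^{1-\delta}$. A first-order argument needs $s_0\log p=o(\sqrt n)$.

**Scope.** The errors are assumed i.i.d. and independent of the design. Theorem 1 asks more smoothness and more moments of the error law than the earlier estimation results do. In Theorems 2 and 3 these conditions concern only the hypothesised law. The procedures use $s$, and the envelope concerns worst-case power over $m$. The results are asymptotic, and the tuning constants have not been optimised for finite samples.
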